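\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{context}[theorem]{Context}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rem}{\medskip\noindent\emph{Remark.} }

\begin{document}

\title{Optimal degree bounds in Zariski Main Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
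We give a quantitative form of the constructive Zariski Main Theorem of Alonso, Coquand and Lombardi. Consider an algebra defined over an arbitrary ring by equations of degrees $d_1\geq d_2\geq\cdots$ in $n$ variables. The finite subalgebras that describe its quasi-finite part can be chosen to consist of polynomials of degree at most $\sum_{i\leq n}(d_i-1)$, each satisfying a monic equation of degree $d_1\cdots d_n$. Both bounds are optimal for all degrees. No hypothesis is made on the zeroes at infinity or on the other components of the fibres. As an application, every Hensel system is equivalent to a single Hensel equation whose degree is the B\'ezout number. The proofs are constructive.
\end{abstract}

\noindent{\bf Keywords.} Zariski Main Theorem, Multivariate Hensel Lemma, Degree bounds, Inertia forms, Constructive Mathematics

\tableofcontents

\section{Introduction}

We work with commutative rings, in the constructive framework of \cite{LQ}. A classical reader may ignore the words ``discrete'' and ``detachable''.

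The following question motivates the paper. By the Multivariate Hensel Lemma (MHL), adjoining to a local ring a residually simple zero of $n$ equations amounts to adjoining a residually simple zero of one monic polynomial. What degree does this polynomial need, and what degree does the new unknown need as a polynomial in the old ones? For the system
\begin{equation}\label{eqex}
-a+x+bxy+2bx^2=0,\qquad -b+y+ax^2+axy+by^2=0
\end{equation}
over $\QQ[a,b]_{\gen{a,b}}$, Alonso, Coquand and Lombardi \cite{ACL} find an unknown of degree $3$ in $x,y$ and an equation of degree $4$. Resultants do not answer the question directly. Indeed, modulo $\gen{a,b}$ the two conics share the line at infinity, so their $u$-resultant vanishes identically.

MHL is usually deduced from Zariski Main Theorem (ZMT), in the algebraic form due to Peskine \cite{Pes}; see \cite{Ray}. The main result of \cite{ACL} is a constructive proof of the next statement.

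\begin{theorem}[{\cite[Theorem 1.3 and the remark following it]{ACL}}]\label{acl}
Let $\fI$ be an ideal of $A$ and $B=A[x_1,\dots,x_n]$ an $A$-algebra with $B/\fI B$ finite over $A/\fI$. Then $s,sx_1,\dots,sx_n$ are integral over $A$ for some $s\in1+\fI B$.
\end{theorem}

This theorem has since been used for a local B\'ezout theorem \cite{AL} and for the local structure of \'etale algebras \cite{Coq}. For ultrametric fields, MHL is proved without ZMT in \cite{ALN}. For $n=1$ the Horner polynomials give explicit integral elements \cite[Lemma 2.5]{ACL}. For general $n$ we know of no published bound, classical or constructive, on the degree of $s$ or on the degrees of the integral equations. We determine the optimal ones.

\begin{context}\label{ctx}
Fix $m\geq n\geq1$ and $d_1\geq\cdots\geq d_m\geq1$, and put
\[
\delta=(d_1-1)+\cdots+(d_n-1),\qquad D=d_1\cdots d_n .
\]
A \emph{system} over a ring $A$ is a list $f=(f_1,\dots,f_m)$ in $A[X]=A[X_1,\dots,X_n]$ with $\deg f_j\leq d_j$. Zero polynomials are allowed. The system is \emph{square} if $m=n$. We let $B=A[X]/\gen f=A[x_1,\dots,x_n]$, and we write $B_\ell$ for the image in $B$ of the polynomials of degree $\leq\ell$. For $s\in B$ we put
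\[
C(s)=A[s,sx_1,\dots,sx_n]\subseteq B,\qquad\hbox{so that}\quad C(s)[1/s]=B[1/s].
\]
\end{context}

\begin{definition}
An element $s\in B$ is
\begin{itemize}
\item a \emph{denominator} if $s,sx_1,\dots,sx_n$ are integral over $A$;
\item a \emph{reducer} if $sB_{\delta+1}\subseteq B_\delta$;
\item a \emph{B\'ezout reducer} if it is a reducer and every element of $C(s)$ is a root of a monic polynomial of degree $D$ over $A$.
\end{itemize}
An idempotent $e$ of an algebra $R$ is \emph{finite} if $eR$ is a finite module over the base ring.
\end{definition}

A reducer $s$ is a denominator, and $C(s)\subseteq B_\delta$ (Lemma \ref{basic}). Our main result is the following.

\begin{theorem}[ZMT \`a la Peskine, with bounds]\label{main}
In Context \ref{ctx}, let $\fI$ be an ideal of $A$ and $e$ a finite idempotent of $B/\fI B$.
\begin{enumerate}
\item The idempotent $e$ lifts to a reducer.
\item If $A/\fI$ is a local ring, or if $m=n$, then $e$ lifts to a B\'ezout reducer.
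\item In all cases $e$ lifts to a finite sum of B\'ezout reducers.
\end{enumerate}
\end{theorem}

The situation of Theorem \ref{acl} is the case $e=1$. Finite presentation is no restriction: finitely many relations witness the hypothesis, and the conclusions pass to quotients of $B$. In particular \cite[Theorem 1.1]{ACL} takes the following form.

\begin{corollary}
Let $\fM$ be a detachable maximal ideal of $A$, with $B/\fM B$ finite over $A/\fM$. There is an $s\in1+\fM B$ such that $s,sx_1,\dots,sx_n$ lie in $B_\delta$ and are roots of monic polynomials of degree $D$ over $A$.
\end{corollary}

The same bounds hold in the two classical applications.
\begin{itemize}
\item In MHL, the new unknown can be taken in $B_\delta$ and its equation of degree $D$ (Theorem \ref{mhl}).
\item Over any ring and for any $m$, a quasi-finite algebra $B$ contains comaximal B\'ezout reducers (Theorem \ref{global}).
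\end{itemize}
In all these statements, and for all $d_1,\dots,d_m$, neither $\delta$ nor $D$ can be lowered (Proposition \ref{sharp}).

\rem One case remains open. If $A/\fI$ is not local and $m>n\geq2$, we do not know whether the sum in item 3 can be reduced to one term. For the single element of item 1 we then only prove integral equations of degree $\binom{n+\delta}{n}$, which is less than $3^nD$ when the $d_i$ are equal. Also, Theorem \ref{acl} is an ingredient of our proof, and we do not prove it again.

\medskip
The paper is organized as follows.

In section \ref{seccrucial} we show that, for the generic system, every denominator has a power which is a reducer. This rests on the theory of inertia forms of Hurwitz and Jouanolou.

In section \ref{seczmt} we prove Theorem \ref{main}. For square systems the bound $D$ comes from the normality of the ring of generic coefficients. For other systems we compare $B$ with a square system defined over a finite free extension of $A$, and we multiply $s$ into a conductor.

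Section \ref{sechensel} treats MHL, the example (\ref{eqex}) and optimality. Section \ref{secqf} treats quasi-finite algebras.

\section{The crucial lemma}\label{seccrucial}

\subsection{Basic tools}

\begin{lemma}\label{basic}~
\begin{enumerate}
\item The reducers form an $A$-module, and they remain reducers after any base change.
\item Let $s$ be a reducer and $c\in C(s)$. Then $c\in B_\delta$, $cs$ is a reducer, and $c$ is a root of a monic polynomial of degree $\binom{n+\delta}{n}$ over $A$.
\item If $s$ is a denominator, then $s^{\ell+1}B_{\ell+1}\subseteq B_\ell$ for some $\ell\geq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} It suffices to test the definition on the monomials of degree $\leq\delta+1$.

\emph{2.} The elements $s$ and $sx_i$ map $B_\delta$ into itself, hence so does $c$. This module contains $1$ and has $\binom{n+\delta}{n}$ generators. We conclude by Cayley--Hamilton.

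\emph{3.} The finite module $C(s)$ lies in some $B_\ell$ with $\ell\geq\delta$, and it contains $s^{\ell+1}B_{\ell+1}$.
\end{proof}

\begin{lemma}\label{idem}
A finite idempotent $e$ of $B/\fI B$ lifts to a denominator.
\end{lemma}

\begin{proof}
Lift $e$ to $u\in B$. The algebra $B[1/u]$ is generated by the $x_i$ and $1/u$, and modulo $\fI$ it is isomorphic to $e(B/\fI B)$. Theorem \ref{acl} gives $\sigma\in1+\fI B[1/u]$ such that $\sigma$, the $\sigma x_i$ and $c=\sigma/u$ are integral over $A$.

Since $A[c]$ is finite, $u^\ell A[c]$ lies in the image of $B$ for some $\ell$. So $\sigma^{\ell+1}=u\cdot u^\ell c^{\ell+1}$ is the image of some $s\in uB$. Modulo $\fI$, the element $s$ is a multiple of $e$ and becomes $1$ when $e$ is inverted. Hence $s$ lifts $e$.

Let $y$ be one of $s,sx_1,\dots,sx_n$. We have $u^NP(y)=0$ in $B$ for some $N$ and some monic $P\in A[T]$. As $y\in uB$, we get $y^NP(y)=0$.
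\end{proof}

The next lemma is standard.

\begin{lemma}\label{factor}
Let $G$ be an algebra over a discrete field $K$ and $E\in G$. If the image of $G$ in $G[1/E]$ is finite over $K$, there is a finite idempotent $\varepsilon\in G$ such that $\varepsilon G\simeq G[1/E]$ and $(1-\varepsilon)E$ is nilpotent.
\end{lemma}

\begin{proof}
The element $E$ is algebraic over $K$ in $G[1/E]$, hence in $G$. So $E^N(1-Eb)=0$ for some $N\geq1$ and $b\in K[E]$. Take $\varepsilon=(Eb)^N$. Then $\varepsilon E^N=E^N$ and $\varepsilon^2=\varepsilon$, and $G[1/E]\simeq\varepsilon G$ is the image of $G$.
\end{proof}

\subsection{Inertia forms}

The following result belongs to the theory of Hurwitz \cite{Hur} and Jouanolou \cite{Jou80}. We recall Jouanolou's double complex argument, which is constructive.

\begin{lemma}[Hurwitz, Jouanolou]\label{hurwitz}
Let $\phi_1,\dots,\phi_m$ be forms of degrees $d_1\geq\cdots\geq d_m\geq1$ in $X_1,\dots,X_n$, whose coefficients are independent variables over some ring. Let $A$ be the polynomial ring in these coefficients. Let $p\in A[X]$ be a form of degree $\nu$ such that $X_i^Np\in\gen{\phi_1,\dots,\phi_m}$ for some $N$ and all $i$. If $m<n$, or if $m\geq n$ and $\nu>d_1+\cdots+d_n-n$, then $p\in\gen{\phi_1,\dots,\phi_m}$.
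\end{lemma}

\begin{proof}
Let $(K_\bullet,d)$ be the graded Koszul complex of the $\phi_j$. Let $(\check C^\bullet,\partial)$ be the \v Cech complex
\[
\check C^0=A[X],\qquad \check C^q=\bigoplus\nolimits_{i_1<\dots<i_q}A[X][1/X_{i_1}\cdots X_{i_q}].
\]
It is exact except at $q=n$. Its cohomology there is spanned by the monomials with all exponents negative, so it lies in degrees $\leq-n$.

Once $X_i$ is inverted, we can take each $\phi_j$ as a variable in place of its coefficient of $X_i^{d_j}$. So for $q\geq1$ the complex $K_\bullet\otimes\check C^q$ is exact in positive homological degrees. Put $z_0=p$. The hypothesis for $q=1$, and this exactness for $q>1$, give elements $z_q\in K_q\otimes\check C^q$ of degree $\nu$ with $dz_q=\partial z_{q-1}$, for $q=1,\dots,n$.

Either $K_n=0$, or its basis elements have degree $\leq d_1+\cdots+d_n$ and the coordinates of $z_n$ have degree $>-n$. In both cases $z_n=\partial w_n$ for some $w_n$. Put $w_{n+1}=0$. If $z_q=\partial w_q+dw_{q+1}$, then $\partial(z_{q-1}-dw_q)=0$. For $q>1$ this gives $z_{q-1}=\partial w_{q-1}+dw_q$ for some $w_{q-1}$. For $q=1$ it gives $p=dw_1$.
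\end{proof}

\subsection{Crucial lemma}

\begin{context}\label{generic}
The system $f$ is \emph{generic}: $A$ is a polynomial ring over $\ZZ$, and the coefficients in $f_j$ of all monomials of degree $\leq d_j$, for all $j$, are distinct variables of $A$. The ring $A$ may have other variables.
\end{context}

\begin{lemma}\label{cancel} \emph{(Context \ref{generic})}
Let $\ell\geq\delta$, $r\geq0$ and $b\in B$. If $bB_r\subseteq B_{\ell+r}$, then $b\in B_\ell$.
\end{lemma}

\begin{proof}
It is enough to treat $r=1$. Indeed, this case applied to the elements of $bB_{r-1}$ gives $bB_{r-1}\subseteq B_{\ell+r-1}$, and we can use induction on $r$.

So let $b=p(x)$ and $x_ib=q_i(x)$, with $p$ and $q_i$ of degree $\leq\ell+1$. Using a new variable $X_0$, let $P$ and $Q_i$ be their homogenizations in degree $\ell+1$, and $F_j$ that of $f_j$ in degree $d_j$. The form $G_i=X_iP-X_0Q_i$ is killed modulo $\gen F$ by a power of $X_0$.

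In $A[X_0,\dots,X_n][1/X_i]$ we can solve each equation $F_j=0$ for the coefficient of $X_i^{d_j}$. So the quotient of this ring by $\gen F$ is a polynomial ring in $X_0$, and $X_0$ is regular in it. Hence $X_i^NG_i\in\gen F$ for some $N$.

Now set $X_0=0$. Let $p^+$ and $\phi_j$ be the forms obtained from $P$ and $F_j$. We get $X_i^{N+1}p^+\in\gen\phi$ for $i=1,\dots,n$. Since $\ell+1>\delta$, Lemma \ref{hurwitz} gives $p^+=\sum h_j\phi_j$ with forms $h_j$ of degrees $\ell+1-d_j$. Then $p-\sum h_jf_j$ has degree $\leq\ell$ and represents $b$.
\end{proof}

\begin{proposition}[crucial lemma]\label{crucial}
In Context \ref{generic}, every denominator has a positive power which is a reducer.
\end{proposition}

\begin{proof}
Let $s$ be a denominator and take $\ell$ as in Lemma \ref{basic}, item 3. For $b\in s^{\ell+1}B_{\delta+1}$ we have $bB_{\ell-\delta}\subseteq B_\ell$. So $b\in B_\delta$ by Lemma \ref{cancel}.
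\end{proof}

\section{Proof of ZMT with bounds}\label{seczmt}

\subsection{Universal reducers}

Let $A^\circ$ be the polynomial ring over $\ZZ$ in the coefficients of the generic system, and $B^\circ$ the corresponding quotient algebra. A system $f$ over $A$ defines specializations $A^\circ\to A$ and $B^\circ\to B$. We let $U(f)\subseteq B$ be the $A$-module spanned by the images of the reducers of $B^\circ$. Its elements are reducers. By definition, for a morphism $\varphi:A\to A'$,
\begin{equation}\label{basechange}
U(\varphi f)\hbox{ is spanned over $A'$ by the image of }U(f).
\end{equation}

\begin{proposition}\label{universal}
Every finite idempotent $e$ of $B$ belongs to $U(f)$.
\end{proposition}

\begin{proof}
Write $e=E(x)$. There are monic polynomials $p_i$ and identities in $A[X]$
\[
E^2-E=\sum\nolimits_jh_{0j}f_j,\qquad E\,p_i(X_i)=\sum\nolimits_jh_{ij}f_j\quad(1\leq i\leq n).
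\]
Replace $f$ by the generic system. Replace the coefficients of $E$ and of the $h_{ij}$, and the non-leading coefficients of the $p_i$, by new variables $v$. Let $\fJ\subseteq A^\circ[v]$ be the ideal generated by the coefficients of the differences between the two sides of the identities. The specialization $A^\circ[v]\to A$ kills $\fJ$.

Modulo $\fJ$, the generic $E$ defines a finite idempotent of $B^\circ[v]$. By Lemma \ref{idem} and Proposition \ref{crucial}, this idempotent lifts to a reducer $s\in B^\circ[v]$. Since $(B^\circ[v])_\ell=B^\circ_\ell[v]$, the coefficients of $s$ as a polynomial in $v$ are reducers of $B^\circ$. Finally, $s$ specializes to $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, item 1]
Apply Proposition \ref{universal} over $A/\fI$. By (\ref{basechange}), $e$ lifts to an element of $U(f)$.
\end{proof}

\rem The lift can be sought by linear algebra. Every element of $U(f)$ has the form $S(x)$, with identities
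\[
X^\alpha S=Q_\alpha+\sum\nolimits_jH_{\alpha j}f_j\qquad(|\alpha|\leq\delta+1)
\]
in which $\deg S\leq\delta$, $\deg Q_\alpha\leq\delta$ and $\deg H_{\alpha j}\leq2\delta+1-d_j$. Only the last bound needs a proof, and only for the generic system. Homogenize $X^\alpha S-Q_\alpha$ in degree $2\delta+1$. As in Lemma \ref{cancel}, this form is killed modulo $\gen F$ by a power of each of $X_0,\dots,X_n$. Lemma \ref{hurwitz} in $n+1$ variables applies, because $m=n$ or $d_{n+1}-1\leq\delta$. These identities form one homogeneous linear system over $A$, of size polynomial in $m$ and $(2d_1)^n$.

\subsection{Square systems}

\begin{lemma}\label{normal}
Let $A$ be a polynomial ring over $\ZZ$ with fraction field $K$. Let $f$ be a square system whose constant terms are distinct variables of $A$ that do not occur in the other coefficients. If $L=K\otimes_AB$ has finite dimension $V>0$, then every $c\in B$ integral over $A$ is a root of a monic polynomial of degree $V$ over $A$.
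\end{lemma}

\begin{proof}
Solving the equations for the constant terms, we see that $B$ is a polynomial ring over $\ZZ$. The ring $L$ is a nonzero localization of this domain and is finite over $K$. So it is a field containing $B$. The characteristic polynomial of $c$ on $L$ is a power of its minimal polynomial. The latter has coefficients in $A$, since $A$ is integrally closed.
\end{proof}

\begin{proposition}\label{square}
Let $f$ be a square system over any ring $A$. Every element of the $A$-algebra generated by the $\gamma$ and the $\gamma x_i$, for $\gamma\in U(f)$, is a root of a monic polynomial of degree $D$ over $A$.
\end{proposition}

\begin{proof}
Such an element is a specialization of some $c=\sum v_lc_l\in B^\circ[v]$, where the $c_l\in B^\circ$ are integral over $A^\circ$ and the $v_l$ are new variables. The leading forms of the generic square system have a nonzero resultant, so $V=D$ by B\'ezout's theorem. Apply Lemma \ref{normal} to $c$ and specialize.
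\end{proof}

Thus for $m=n$ all elements of $U(f)$ are B\'ezout reducers. This proves Theorem \ref{main} for square systems.

\subsection{Overdetermined systems}

Lemma \ref{normal} is of no direct use for $m>n$, since the generic system then has no zero. We begin with Kronecker's device of generic linear combinations. For new variables $t=(t_{ij})_{i\leq n<j}$, put
\begin{equation}\label{eqg}
g_i=f_i+\sum\nolimits_{j>n}t_{ij}f_j\qquad(1\leq i\leq n).
\end{equation}
This is a square system with $\deg g_i\leq d_i$, so it has the same $\delta$ and $D$.

\begin{lemma}\label{kron}
Suppose that $A=k$ is a discrete field, and let $e$ be a finite idempotent of $B$. Put $K=k(t)$. Then $G=K[X]/\gen g$ has a finite idempotent $\varepsilon$ such that $\varepsilon e=e$ in $K\otimes_kB$.
\end{lemma}

\begin{proof}
Fix $j>n$. Solving for $t_{1j},\dots,t_{nj}$, we see that $k[t,X][1/f_j]/\gen g$ is a localization of a polynomial ring with as many variables as there are $t$'s. So, for each $i$, the $t$'s and $X_i$ satisfy a nonzero polynomial relation over $k$ in this ring. This gives a nonzero $q_{ij}\in K[T]$ such that $f_jq_{ij}(X_i)$ is nilpotent in $G$.

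Write $e=E(x)$, and choose monic polynomials $p_i$ with
\[
Ep_i(X_i)\in\gen f=\gen{g,f_{n+1},\dots,f_m}.
\]
Then $Ep_i(X_i)\prod_{j>n}q_{ij}(X_i)$ is nilpotent in $G$. So each $X_i$ is algebraic over $K$ in $G[1/E]$. Lemma \ref{factor} gives a finite idempotent $\varepsilon$ with $(1-\varepsilon)E$ nilpotent, whence $(1-\varepsilon)e=0$.
\end{proof}

Over a small field, suitable values of the $t_{ij}$ need not exist. We therefore take them in a finite free extension of $A$.

\begin{lemma}\label{extension}
Let $A\to k$ be a morphism to a discrete field and $e$ a finite idempotent of $k\otimes_AB$. One can construct
\begin{itemize}
\item a ring $A'=A[T]/\gen p$, with $p$ monic of positive degree,
\item a square system $g$ over $A'$, with $\deg g_i\leq d_i$ and $g(x)=0$ in $B'=A'\otimes_AB$,
\item elements $\gamma_1,\dots,\gamma_r\in U(g)$,
\end{itemize}
such that $e\in\gen{\gamma_1,\dots,\gamma_r}$ in $k\otimes_AB'$.
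\end{lemma}

\begin{proof}
First consider the system (\ref{eqg}) over $A[t]$. By Proposition \ref{universal} and (\ref{basechange}), the idempotent $\varepsilon$ of Lemma \ref{kron} is a $k(t)$-linear combination of the images of some $\gamma_1,\dots,\gamma_r\in U(g)$. Multiply by $e$ and clear denominators. We get a nonzero $\pi\in k[t]$ such that
\[
\pi e\in\gen{\gamma_1,\dots,\gamma_r}\quad\hbox{in }(k\otimes_AB)[t].
\]
Substitute for the $t_{ij}$ powers of one variable $T$, with exponents growing fast enough to keep $\pi$ nonzero. Let $\ell$ be the resulting degree of $\pi$. The polynomials $p_0=T$ and $p_{j+1}=1+p_0\cdots p_j$ are monic, nonconstant and pairwise comaximal in $\ZZ[T]$. So one of $p_0,\dots,p_\ell$ is coprime to $\pi$ in $k[T]$. We take it as $p$, which makes $\pi$ invertible in $k\otimes_AA'$.
\end{proof}

The next proposition brings the bound $D$ back to $A$. The use of a conductor together with a determinant is modelled on Chevalley's proof of the local structure of \'etale algebras (see \cite{Ray,Coq}).

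\begin{proposition}\label{conductor}
Let $A\to k$ be a morphism to a discrete field and $e$ a finite idempotent of $k\otimes_AB$. Let $s\in B$ be a reducer whose image in $k\otimes_AB$ is $\lambda e$, with $\lambda\in k^\times$. There is a polynomial $W\in A[Z]$ such that $W(\lambda)\neq0$ in $k$ and $sW(s)$ is a B\'ezout reducer.
\end{proposition}

\begin{proof}
With the data of Lemma \ref{extension}, consider the subalgebras of $B'$
\[
\Gamma=A'[(\gamma_j),(\gamma_jx_i)]\ \subseteq\ C=\Gamma[s,sx_1,\dots,sx_n].
\]
By Proposition \ref{square}, every element of $\Gamma$ satisfies a monic equation of degree $D$ over $A'$. The algebra $C$ is finite over $A'$, hence over $A$. So $C\subseteq B'_N$ for some $N$. As $\gamma_j^NB'_N\subseteq\Gamma$, the ideal $\fc=\gen{\gamma_1^N,\dots,\gamma_r^N}$ of $C$ is contained in $\Gamma$.

Make $C$ and $B'$ into $A[Z]$-algebras by $Z\mapsto s$, and $k$ into one by $Z\mapsto\lambda$. Since $\lambda$ is invertible and $C[1/s]=B'[1/s]$, we have
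\[
k\otimes_{A[Z]}C=k\otimes_{A[Z]}B'=(k\otimes_AB')/\gen{s-\lambda}=(k\otimes_AB')/\gen{1-e}.
\]
The $\gamma_j$ are comaximal in this ring. So the finite $A[Z]$-module $Q=C/\fc$ satisfies $k\otimes_{A[Z]}Q=0$. Among the relations between a finite list of generators of $Q$, we can thus find a square matrix that becomes invertible over $k$. Its determinant $W$ annihilates $Q$, and $W(\lambda)\neq0$.

It follows that $W(s)\in\fc$. Put $\sigma=sW(s)\in B$, which is a reducer by Lemma \ref{basic}. The elements $\sigma$ and $\sigma x_i$ lie in $\fc$, so $C(\sigma)\subseteq\Gamma$. Hence each $c\in C(\sigma)$ satisfies in $B'$ a monic equation of degree $D$ over $A'$. But $B'$ is free over $B$ with basis $1,T,\dots,T^{\deg p-1}$. The coordinate of the equation on $1$ is a monic equation of degree $D$ for $c$ over $A$.
\end{proof}

To pass from fields to rings we use the formal Nullstellensatz, through the usual dynamical method (see \cite[Chapters IV, VII and XV]{LQ}). We need the following form.

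\medskip\noindent{\bf Gluing principle.} {\it Let $\fb$ be an ideal of an $A$-algebra $R$. Suppose that for every morphism from $A$ to a discrete field $k$ we obtain $1\in\fb\,(k\otimes_AR)$, by a uniform construction that uses in $k$ only the field operations and the zero test. Then $1\in\fb$.}

\medskip
Classically this is immediate: a prime ideal containing $\fb$ would give a field $k$ contradicting the hypothesis. Constructively, we run the construction over $A$ and open two branches at each test. At a node of the resulting finite tree, some elements $a_1,\dots,a_q$ have been declared zero, and some others, with product $\alpha$, invertible. At each leaf the computation shows that
\[
\alpha\in\sqrt{\fb+\gen{a_1,\dots,a_q}R}.
\]
This property passes from the two children of a node to the node, because $\alpha\in\sqrt{\fa+\gen a}$ and $\alpha a\in\sqrt\fa$ imply $\alpha\in\sqrt\fa$. At the root it says that $1\in\fb$.

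\begin{proof}[End of the proof of Theorem \ref{main}]
Let $s$ be a reducer lifting $e$. Let $\Sigma$ be the set of $\rho\in A/\fI$ such that $\rho e$ lifts to a B\'ezout reducer. It is stable under multiplication by $A$, since $C(a\sigma)\subseteq C(\sigma)$ for $a\in A$.

Given a morphism $A/\fI\to k$, apply Proposition \ref{conductor} with $\lambda=1$. The B\'ezout reducer $sW(s)$ lifts $eW(e)=W(1)e$. So $\Sigma$ contains an element, $W(1)$, which is nonzero in $k$. By the gluing principle over $A/\fI$, we have $1=\rho_1+\cdots+\rho_r$ with $\rho_j\in\Sigma$. This is item 3. If $A/\fI$ is local, one of the $\rho_j$ is invertible and so $1\in\Sigma$. This completes item 2.
\end{proof}

\section{Henselian local rings}\label{sechensel}

\subsection{The Multivariate Hensel Lemma with bounds}

Let $(A,\fM)$ be a local ring with discrete residue field $k$. A \emph{Hensel system} is a square system with $f_i(0)\in\fM$ whose Jacobian at $0$ is invertible. The next theorem refines \cite[Theorem 4.4]{ACL}.

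\begin{theorem}[MHL with bounds]\label{mhl}
For a Hensel system, there are an $s\in B_\delta$ and a monic $h\in A[T]$ of degree $D$, with $h(s)=0$ and $h\equiv T^{D-1}(T-1)\bmod\fM$, such that $T\mapsto s$ defines an isomorphism
\[
\theta:\ R=\bigl(A[T]/\gen h\bigr)_{\fM+\gen{T-1}}\ \longrightarrow\ R'=B_{\fM+\gen{x_1,\dots,x_n}}.
\]
\end{theorem}

\begin{proof}
Since the origin is a simple zero over $k$, there is an idempotent $e\in B/\fM B$ with $e(0)=1$ and $ex_i=0$ for all $i$ \cite[Lemma 4.1]{ACL}. Lift it to a B\'ezout reducer $s$ and put $C=C(s)$. We have $(C/\fM C)[1/s]=(B/\fM B)[1/e]=k$, and $s=1$ in this field. As $C$ is finite over $A$, there is an $N$ such that
\[
s^N(s-1)\in\fM C,\qquad s^NC\subseteq A[s]+\fM C.
\]
Apply Cayley--Hamilton to multiplication by $s^N$ on the $A$-module $C/A[s]$. We get $q\in A[T]$ with $q\equiv T^{N'}\bmod\fM$ and $q(s)C\subseteq A[s]$. In particular $q(s)s^N(s-1)\in\fM A[s]$.

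\smallskip\noindent\emph{Construction of $h$.} Let $\chi$ be monic of degree $D$ with $\chi(s)=0$. Evaluation at the origin gives $\chi(1)\in\fM$. So the gcd of $\chi$ and $T^{N+N'}(T-1)$ in $k[T]$ is $T^j(T-1)$ for some $j\leq D-1$. Both polynomials annihilate $s$ in $A[s]/\fM A[s]$. Hence
\[
s^{D-1}(s-1)\in\fM A[s]=\fM+\fM s+\cdots+\fM s^{D-1}.
\]
This relation defines $h$, and with it the local morphism $\theta$.

\smallskip\noindent\emph{The morphism $\theta$ is bijective.} Here we follow the Newton argument of \cite[Lemma 4.9]{ACL}. Let $\tau$ be the class of $T$ in $R$. Write $q(s)sx_i=\nu_i(s)$ with $\nu_i\in A[T]$, and put $z_i=\nu_i(\tau)/(\tau q(\tau))$. Then $\theta(z_i)=x_i$. As $\theta$ is local, it is onto, and the $z_i$ are residually zero.

The ideal $\fa=\gen{f_1(z),\dots,f_n(z)}$ lies in $\ker\theta$. One Newton step from $z$ gives a zero of $f$ modulo $\fa^2$, hence a local morphism $\psi:R'\to R/\fa^2$. Both $\psi(s)$ and $\tau$ are roots of $h$ lifting the simple residual root $1$, so they are equal. Thus $\psi\theta$ is the canonical projection, and $\fa\subseteq\ker\theta\subseteq\fa^2$. By Nakayama's lemma $\fa=0$, so $\theta$ is injective.
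\end{proof}

\rem The degree of $h$ adapts to sparse systems. Prescribe the monomials allowed in each $f_i$, including the constant one. Let $V$ be the number of zeroes of the generic system with these monomials. It is positive if one such system is a Hensel system, and it is the mixed volume of the Newton polytopes by \cite{Ber}. In the proof of Proposition \ref{square}, we can specialize to this generic system before applying Lemma \ref{normal}. So Theorem \ref{mhl} holds with $V$ in place of $D$.

\subsection{An example}

Some reducers can be written down using the classical Bezoutian determinant (see \cite{SS,Jou97}). For a square system write
\[
f_j(X)-f_j(Y)=\sum\nolimits_i\Theta_{ji}(X,Y)(X_i-Y_i),\qquad\deg\Theta_{ji}\leq d_j-1,
\]
and let $\Delta=\det\Theta$, which has degree $\leq\delta$.

\begin{lemma}\label{bezoutian}
Let $\lambda:A[Y]\to A$ be a linear form with $\lambda(Y^\alpha f_j(Y))=0$ whenever $|\alpha|+d_j\leq\delta$. Extend it $B$-linearly to $B[Y]$. Then $\lambda(\Delta(x,Y))$ is a reducer.
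\end{lemma}

\begin{proof}
Let $\deg P\leq\delta+1$. Write $P(X)-P(Y)=\sum_iP_i\cdot(X_i-Y_i)$ with $\deg P_i\leq\delta$. Cramer's rule gives
\[
P(x)\Delta(x,Y)=P(Y)\Delta(x,Y)-\sum\nolimits_jf_j(Y)H_j(x,Y),\qquad\deg H_j\leq2\delta+1-d_j.
\]
A monomial of $H_j$ of degree $>\delta$ in $X$ has degree $\leq\delta-d_j$ in $Y$, so $\lambda$ kills its contribution. Hence $\lambda$ maps the right-hand side into $B_\delta$.
\end{proof}

For the system (\ref{eqex}) we have $\delta=2$, $D=4$, and we can take
\[
\Delta=(1+2bx+by+2bY_1)(1+by+aY_1+bY_2)-abY_1(x+y+Y_1).
\]
Let $\lambda(1)=1$, $\lambda(Y_1)=a$, $\lambda(Y_2)=b$, and let $\lambda$ vanish on the other monomials. Then $\lambda(f_1)=\lambda(f_2)=0$, and we obtain the reducer
\[
s=(1+2bx+by)(1+a^2+b^2+by)+2ab(1+by)-a^2b(x+y)\ \in\ 1+\gen{a,b}B.
\]
The same construction works when the constant and quadratic coefficients are variables, and Lemma \ref{normal} then applies with $V=4$. So $s$ is a B\'ezout reducer. It has degree $2$ and can serve as the unknown in Theorem \ref{mhl}.

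\subsection{The bounds are optimal}

Let $k=\QQ(c_1,\dots,c_n)$, $A=k[t]_{\gen t}$ and $K=k(t)$. Take $f_j=0$ for $j>n$, and
\[
f_i=X_i\prod\nolimits_{l=1}^{d_i-1}(l-tX_i)-c_it\qquad(1\leq i\leq n).
\]
Then $(f_1,\dots,f_n)$ is a Hensel system, $B/tB=k$, and $B$ is quasi-finite over $A$.

\begin{proposition}\label{sharp}
For this system, let $s$ be a denominator with $s\notin tB$. Then $s\notin B_{\delta-1}$, and the minimal polynomial of $s$ over $K$ has degree $D$. Moreover, if $B_{\gen{t,x}}$ is a localization of $A[T]/\gen h$ with $h$ monic, then $\deg h\geq D$.
\end{proposition}

\begin{proof}
The algebra $L=K\otimes_AB$ has dimension $D$. It is a localization of $\QQ(t)[c,X]/\gen f\simeq\QQ(t)[X]$, so it is a field. Each $f_i$ is a primitive polynomial in its own variable, so $B$ is flat over $A$ and $B\subseteq L$. The last assertion follows, since $L=K\otimes_AB_{\gen{t,x}}$ is then a localization of $K[T]/\gen h$.

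The elements $z_i=tx_i$ satisfy $z_i\prod_l(l-z_i)=c_it^2$. So $C=A[z_1,\dots,z_n]\subseteq B$ is free over $A$, with basis the $z^\alpha$ such that $\alpha_i<d_i$ for all $i$. The quotient $C/tC$ is the algebra of $k$-valued functions on the grid $\prod_i\{0,\dots,d_i-1\}$. Thus the discriminant of $C$ is invertible, and $C$ is the integral closure of $A$ in $L$.

We get $s\in C$ and $sz_i=t\,(sx_i)\in tC$. So, as a function on the grid, $s$ vanishes outside the origin. Its value $\lambda$ at the origin is nonzero because $s\notin tC$. Therefore
\[
s\equiv\lambda\prod\nolimits_{i=1}^n\prod\nolimits_{l=1}^{d_i-1}(1-z_i/l)\mod tC.
\]
The coordinate of $s$ on the basis monomial of degree $\delta$ is thus nonzero. Division by the $f_i$ does not raise degrees, so this coordinate vanishes on $B_{\delta-1}$. Hence $s\notin B_{\delta-1}$.

Finally, the characteristic polynomial of $s$ is $T^{D-1}(T-\lambda)$ modulo $t$. It is not a proper power, so it is the minimal polynomial.
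\end{proof}

In this example a lift of $1$, one of the terms of a sum lifting $1$, or one member of a comaximal family, lies outside $tB$. So the example shows optimality in Theorems \ref{main}, \ref{mhl} and \ref{global}.

\section{Structure of quasi-finite algebras}\label{secqf}

We use the constructive definition of quasi-finite algebras given in \cite[Section 5]{ACL}. By Proposition 5.2 there, if $R$ is quasi-finite over $A$ and $A\to k$ is a morphism to a discrete field, finitely many zero tests exhibit $k\otimes_AR$ as a finite $k$-algebra. This is all we need. The case $b=1$ of the next theorem refines \cite[Theorem 5.3]{ACL}.

\begin{theorem}[ZMT \`a la Raynaud, with bounds]\label{global}
In Context \ref{ctx}, let $b\in B$ be such that $B[1/b]$ is quasi-finite over $A$. There are B\'ezout reducers $s_1,\dots,s_r$ such that $b\in\sqrt{\gen{s_1,\dots,s_r}B}$.

Thus each $C(s_j)$ is a finite $A$-algebra contained in $B_\delta$, each of its elements satisfies a monic equation of degree $D$, and $C(s_j)[1/s_j]=B[1/s_j]$.
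\end{theorem}

\begin{proof}
Let $A\to k$ be a morphism to a discrete field. We may assume that $k$ is the fraction field of the image of $A$. By Lemma \ref{factor}, $k\otimes_AB[1/b]\simeq e(k\otimes_AB)$ for a finite idempotent $e$.

By Proposition \ref{universal} and (\ref{basechange}), $e$ is a $k$-linear combination of images of elements of $U(f)$. Clearing denominators, we find a reducer $s\in B$ with image $\lambda e$, where $\lambda\in k^\times$. Proposition \ref{conductor} gives a B\'ezout reducer with image $\lambda W(\lambda)e$. This image is invertible in $k\otimes_AB[1/b]$.

By the gluing principle, the B\'ezout reducers generate the unit ideal of $B[1/b]$.
\end{proof}

\rem In classical mathematics, the same proof gives the optimal bounds in Peskine's statement at a prime. If a prime $\mathfrak q$ of $B$ is isolated in its fibre over $\mathfrak p\subseteq A$, then there is a B\'ezout reducer $s\notin\mathfrak q$. Take for $k$ the residue field of $\mathfrak p$, and for $e$ the idempotent of the isolated point.

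\end{document}
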